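\documentclass[11pt]{article}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[sort]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\poly}{\mathrm{poly}}
\renewcommand{\emptyset}{\varnothing}

\title{Planning with Participation Constraints by Insertion Sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em planning with participation constraints}, a principal controls a finite-horizon Markov decision process and must keep an agent's expected onward utility nonnegative after every history. \citet{zcc22b} proved that an optimal policy can be computed exactly in polynomial time. We give a simpler proof. Each state has a threshold Lagrange multiplier, and once the relative order of the thresholds is known, a single linear program finds them all. The order itself can be built by inserting one state at a time. Only an ordering passes from one linear program to the next, so the proof needs neither a binary search nor an analysis of the turning points of Pareto frontiers.
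\end{abstract}

\section{Introduction}

{\em What must a planner know in order to keep an agent from walking away?}
Think of an employer who assigns tasks to a worker who is free to resign. To retain the worker through a bad period, the employer may have to promise better treatment later, and then honor the promise. \citet{zcc22a} model such situations by a Markov decision process (MDP) in which each action gives one reward to a {\em principal} and another to an {\em agent}. The principal commits to a policy, and the agent's expected onward utility must never be negative.

An optimal policy may have to randomize and to depend on the history, and there are exponentially many histories. Even so, \citet{zcc22b} found an exact polynomial-time algorithm. It works with the Pareto frontier between the two utilities in each state. Two mutually recursive routines evaluate these frontiers, a binary search locates the segment on which a constraint binds, and a bound on the denominators of all turning points of all frontiers shows that the search is exact. This leads us to ask:
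\begin{quote}
\em Is there a more direct reason why the problem can be solved in polynomial time?
\end{quote}

\subsection{Our Results}

We reprove the theorem of \citet{zcc22b} in full (Theorem~\ref{thm:main}). Our answer is that {\em all the planner needs to know is an ordering of the states}. The proof has three short steps.
\begin{enumerate}
\item A Lagrangian recursion bounds the principal's utility from above, and assigns to each state a number, its {\em threshold} (Lemma~\ref{lem:dual}).
\item Each ordering of the states defines a linear program. An ordering that sorts the thresholds gives the smallest possible value, and such an ordering can be built by insertion (Lemma~\ref{lem:lp}).
\item A policy that tracks the largest threshold seen so far attains the upper bound (Lemma~\ref{lem:tangent}).
\end{enumerate}
The second step is the new one. It replaces the recursive evaluations, the binary search and the precision analysis. Its linear programs have the input numbers as coefficients, and no computed number is ever fed into another program. The only outside result we use is that a rational linear program with an optimal solution can be solved exactly in time polynomial in its encoding length \citep{khachiyan79}.

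\subsection{Related Work}

The closest work is that of \citet{zcc22b}. Our recursion is the dual form of their rule for evaluating a frontier along a direction. Their policy, like ours, remembers a weight on the agent's utility and randomizes between the two ends of a segment. We prove what we need from scratch. \citet{zcc23} extend the binary search method to turn-taking stochastic games. \citet{gan26} study constraints of the same kind in discounted MDPs, and obtain policies that are approximately optimal and approximately feasible.

The first and third steps draw on the theory of dynamic contracts. Using an accumulated multiplier as a state variable is due to \citet{marcet19}; see also \citet{pavoni18}. Contracts whose terms change only when a participation constraint binds go back to \citet{harris82} and \citet{thomas88}. \citet{cole12} handle flat parts of the frontier by lotteries over their endpoints. We remove the private coins of our policy by the argument of \citet{kuhn53}.

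The second step builds on the standard linear program for MDPs \citep{puterman94}. Searching over orderings instead of numerical values has a precedent in algorithms for simple stochastic games \citep{gimbert09,auger19}, although the searches there are not known to take polynomial time. To our knowledge, the linear program and the insertion argument below have not appeared before.

\section{Preliminaries}

\subsection{Problem Setup}

We use the model of \citet{zcc22b}.

\paragraph{The environment.}
The states are $1,\dots,n$ with $n\ge2$. Play starts in state $1$ and ends in state $n$. The action set $\cA$ has size $m$. Playing $a$ in a state $s<n$ gives rewards $r_P(s,a)\in[-1,1]$ to the principal and $r_A(s,a)\in[-1,1]$ to the agent, and leads to $s'$ with probability $P(s,a,s')$. The horizon is finite in the sense that $P(s,a,s')=0$ unless $s'>s$. Every input number has at most $L$ bits.

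\paragraph{Policies and participation constraints.}
A history $h$ is a finite sequence of state-action pairs, and $h+(s,a)$ denotes $h$ with $(s,a)$ appended. A policy $\pi$ assigns a distribution $\pi(h,s)$ over $\cA$ to each history $h$ and state $s<n$. For $i\in\{P,A\}$, the onward utilities are given by $u_i^\pi(h,n)=0$ and
\begin{equation}\label{eq:u}
u_i^\pi(h,s)=\bE_{a\sim\pi(h,s)}\Big[r_i(s,a)+\sum_{s'>s}P(s,a,s')\,u_i^\pi(h+(s,a),s')\Big].
\end{equation}
A policy is {\em feasible} if $u_A^\pi(h,s)\ge0$ for all pairs $(h,s)$, reachable or not. It is {\em optimal} if it maximizes $u_P^\pi(\emptyset,1)$ among feasible policies. The model assumes that a feasible policy exists. Hence the history-independent policy $\pi_A$ that maximizes the agent's utility from every state, which ordinary backward induction computes, is feasible.

\paragraph{Representing the output.}
A policy is too large to list. As in \citep{zcc22b}, computing $\pi$ means producing data from which the distribution $\pi(h,s)$ can be obtained exactly, in polynomial time, for any given $(h,s)$.

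\subsection{Weighted Values and Thresholds}

Put a weight $\lambda\ge0$ on the agent's utility. Let $V_n(\lambda)=0$, and for $s=n-1,\dots,1$ let
\begin{align}
Q_s(\lambda)&=\max_{a\in\cA}\Big[r_P(s,a)+\lambda\, r_A(s,a)+\sum_{s'>s}P(s,a,s')\,V_{s'}(\lambda)\Big],\label{eq:Q}\\
V_s(\lambda)&=\inf_{\mu\ge\lambda}Q_s(\mu).\label{eq:V}
\end{align}
The increase from $\lambda$ to $\mu$ is the Lagrange multiplier of the participation constraint in $s$. A {\em threshold} of $s$ is any minimizer of $Q_s$ on $[0,\infty)$. Below, piecewise linear functions have finitely many pieces.

\begin{lemma}\label{lem:dual}
The following hold for each state $s<n$.
\begin{enumerate}
\item[(a)] For every feasible $\pi$, history $h$ and $\lambda\ge0$, we have $u_P^\pi(h,s)+\lambda u_A^\pi(h,s)\le V_s(\lambda)$.
\item[(b)] $Q_s$ is convex and piecewise linear, and $s$ has a threshold. For any threshold $\theta_s$,
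\begin{equation}\label{eq:max}
V_s(\lambda)=Q_s(\max\{\lambda,\theta_s\}).
\end{equation}
In particular, $V_s$ is convex, piecewise linear and nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
We use backward induction, noting that $V_n=0$ satisfies (a) and is linear. For $\mu\ge\lambda$,
\[
u_P^\pi(h,s)+\lambda u_A^\pi(h,s)\le u_P^\pi(h,s)+\mu u_A^\pi(h,s)\le Q_s(\mu).
\]
The first inequality is the participation constraint. The second follows from \eqref{eq:u}, \eqref{eq:Q} and (a) for the later states. Taking the infimum over $\mu$ gives (a).

By \eqref{eq:Q}, $Q_s$ is a maximum of finitely many convex piecewise linear functions. It is bounded below, by the display with $\lambda=0$ and $\pi=\pi_A$, so it attains its minimum. By convexity it is nonincreasing to the left of any minimizer and nondecreasing to the right, which gives \eqref{eq:max}.
\end{proof}

Thus no feasible policy gives the principal more than $V_1(0)$. We will construct one that gives her exactly this much.

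\section{The Algorithm and Its Analysis}

\begin{theorem}[\citealp{zcc22b}]\label{thm:main}
An optimal feasible policy can be computed exactly in time $\poly(n,m,L)$.
\end{theorem}

We describe the algorithm and the policy first, and give the proof in Section~\ref{sec:proof}.

\subsection{Overview of the Algorithm}

The task is to find a threshold $\theta_s$ for each state. By \eqref{eq:Q} and \eqref{eq:max}, the numbers $V_s(\theta_t)$ satisfy a closed system of equations. Two things keep this system from being linear: the maximum over actions, and the comparison of $\theta_s$ with $\theta_t$. We handle the first by inequalities, as usual, and the second by guessing.

\paragraph{The linear program of an ordering.}
Let $\prec$ be a total order on $U=\{k,\dots,n-1\}$, which need not agree with the numbering of the states. Write $s\vee t$ for the larger of $s$ and $t$ under $\prec$. The program $\LP(\prec)$ has variables $w_s$ and $v(s,t)$ for $s,t\in U$, which stand for $\theta_s$ and $V_s(\theta_t)$. With the convention $v(n,t)=0$, it reads
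\begin{align*}
\text{minimize}\quad&\sum_{s\in U}v(s,s)\\
\text{subject to}\quad&0\le w_s\le w_t&&\forall\, s\preceq t,\\
&v(s,t)\ge r_P(s,a)+w_{s\vee t}\,r_A(s,a)+\sum_{s'>s}P(s,a,s')\,v(s',s\vee t)&&\forall\, s,t,a.
\end{align*}

\paragraph{Finding the ordering.}
A wrong guess can only increase the value of the program, so we can recognize a right guess by comparing values. Moreover, $Q_s$ depends only on $s$ and the states after it. An ordering that is right for $\{k+1,\dots,n-1\}$ therefore remains right when $k$ is added, and only the position of $k$ has to be found. Algorithm~\ref{alg:main} tries every position.

\begin{algorithm}[ht]
let $\prec$ be the empty ordering\;
\For{$k=n-1,\dots,1$}{
  solve $\LP(\prec')$ for each of the $n-k$ orderings $\prec'$ obtained by inserting $k$ into $\prec$\;
  replace $\prec$ by one with the smallest value, and let $(w,v)$ be its optimal solution\;
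}
\Return $(\theta_1,\dots,\theta_{n-1})=(w_1,\dots,w_{n-1})$\;
\caption{Computing the thresholds by insertion.}\label{alg:main}
\end{algorithm}

\subsection{Decoding the Policy}\label{sec:decode}

Given thresholds $\theta_s$, we act greedily for the current weight, and raise the weight to $\theta_s$ whenever we enter a state $s$ with a smaller weight. Ties matter here. Suppose a single decision offers $(r_A,r_P)=(-1,1)$ or $(1,0)$. Then $Q_1(\lambda)=\max\{1-\lambda,\lambda\}$, both actions are greedy at the threshold $1/2$, and the optimal policy mixes them equally. We obtain the right mixture by perturbing the weight up or down at random.

Let $\Theta=\{0,\theta_1,\dots,\theta_{n-1}\}$. Take $\eta>0$ so small that no point of $\Theta$ and no breakpoint of any $Q_s$ lies at a distance in $(0,\eta]$ from a point of $\Theta$. The algorithm will treat $\eta$ as a symbol and never needs its value. The weights we use form the set
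\[
M=\{\theta+\eta:\theta\in\Theta\}\cup\{\theta-\eta:\theta\in\Theta,\ \theta>0\}.
\]
They are positive and lie outside $\Theta$, and every $Q_s$ and $V_s$ is differentiable at each of them. For $\mu\in M$, fix an action $a_s(\mu)$ that attains the maximum in $Q_s(\mu)$. If $\theta_s>0$, then $Q_s'(\theta_s-\eta)\le0\le Q_s'(\theta_s+\eta)$ because $\theta_s$ is a minimizer, so we can fix $p_s\in[0,1]$ with
\begin{equation}\label{eq:p}
p_s\,Q_s'(\theta_s+\eta)+(1-p_s)\,Q_s'(\theta_s-\eta)=0.
\end{equation}
We call Algorithm~\ref{alg:play} the {\em controller}.

\begin{algorithm}[ht]
let $s\gets1$ and $\mu\gets\eta$\;
\While{$s<n$}{
  if $\mu<\theta_s$, let $\mu\gets\theta_s+\eta$ with probability $p_s$, and $\mu\gets\theta_s-\eta$ with probability $1-p_s$\nllabel{ln:raise}\;
  play $a_s(\mu)$, and let $s$ be the resulting state\nllabel{ln:play}\;
}
\caption{Playing optimally, given the thresholds.}\label{alg:play}
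\end{algorithm}

The controller remembers its coin flips, whereas a policy sees only states and actions. Call $(h,s)$ {\em reachable} if the controller produces it with positive probability. For a reachable pair, let $\pi^*(h,s)$ be the conditional distribution of the controller's next action given $(h,s)$. For every other pair, let $\pi^*$ follow $\pi_A$. This policy $\pi^*$ is our output.

\subsection{Remarks}

\paragraph{Structure of optimal policies.}
The controller has at most $2n-1$ memory states. Up to the perturbation, its weight is the largest threshold among the states visited so far. It flips a coin only in states where it then gives the agent expected onward utility exactly $0$.

\paragraph{Comparison with the original algorithm.}
Both algorithms are weakly polynomial. Ours calls a linear programming solver, which the finite-horizon algorithm of \citet{zcc22b} does not, and we make no claim that it is faster. Their approximation algorithm for discounted environments uses Theorem~\ref{thm:main} as a subroutine, so ours can be substituted there.

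\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that the value of $\LP(\prec)$ detects a correct ordering.

\begin{lemma}\label{lem:lp}
Let $\prec$ be a total order on $U=\{k,\dots,n-1\}$, and let $C=\sum_{s\in U}\min_{\lambda\ge0}Q_s(\lambda)$.
\begin{enumerate}
\item[(a)] $\LP(\prec)$ has an optimal solution, and its value is at least $C$. In any solution of value $C$, each $w_s$ is a threshold of $s$.
\item[(b)] If some choice of thresholds $(\theta_s)_{s\in U}$ is nondecreasing along $\prec$, then the value is exactly $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The program is feasible: take $w_s=0$ and $v(s,t)=n-s$. We claim that every feasible solution satisfies $v(s,t)\ge V_s(w_t)$. This holds for $s=n$. If it holds for all states after $s$, then the constraints for $v(s,t)$ give
\[
v(s,t)\ge Q_s(w_{s\vee t})\ge V_s(w_t),
\]
where the last step uses $w_{s\vee t}\ge w_t$ and \eqref{eq:V}. This proves the claim. Setting $t=s$ in the display gives $v(s,s)\ge Q_s(w_s)\ge\min Q_s$. Summing over $s$, the objective is at least $C$, and equality forces each $w_s$ to minimize $Q_s$.

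(b) Take $w_s=\theta_s$ and $v(s,t)=V_s(\theta_t)$. By \eqref{eq:max}, $v(s,t)=Q_s(\theta_{s\vee t})$, so the constraints hold by \eqref{eq:Q}. The objective is $\sum_{s\in U}Q_s(\theta_s)=C$.
\end{proof}

Next we determine what the controller earns. Its future behavior depends only on the current state and weight. If $x$ and $y$ are the expected remaining rewards of the agent and the principal at some point of its execution, call $\lambda\mapsto y+\lambda x$ the {\em payoff line} at that point.

\begin{lemma}\label{lem:tangent}
When the controller enters state $s$ with weight $\mu\in M$, the payoff line is the tangent to $V_s$ at $\mu$.
\end{lemma}

\begin{proof}
We use backward induction. For $s=n$ both lines are zero. Let $s<n$, and first suppose the controller is about to execute line~\ref{ln:play} with weight $\nu\in M$. With $a=a_s(\nu)$, the induction hypothesis shows that the payoff line is
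\[
\ell(\lambda)=r_P(s,a)+\lambda\,r_A(s,a)+\sum_{s'>s}P(s,a,s')\,\ell_{s'}(\lambda),
\]
where $\ell_{s'}$ is the tangent to $V_{s'}$ at $\nu$. By convexity $\ell_{s'}\le V_{s'}$, so $\ell\le Q_s$. By the choice of $a$, equality holds at $\nu$. Hence $\ell$ is the tangent to $Q_s$ at $\nu$.

If $\mu>\theta_s$, then line~\ref{ln:raise} does nothing and $V_s=Q_s$ near $\mu$, so we are done. If $\mu<\theta_s$, then the payoff line is the average, with probabilities $p_s$ and $1-p_s$, of the tangents to $Q_s$ at $\theta_s+\eta$ and $\theta_s-\eta$. Both tangents pass through $(\theta_s,Q_s(\theta_s))$ by the choice of $\eta$, and their average has slope $0$ by \eqref{eq:p}. So the payoff line is the constant $Q_s(\theta_s)$, which coincides with $V_s$ on $[0,\theta_s]$ by \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em Thresholds.} We claim that after round $k$ of Algorithm~\ref{alg:main}, the numbers $w_k,\dots,w_{n-1}$ are thresholds and are nondecreasing along $\prec$. Before round $k$, the current ordering sorts some thresholds of the states $k+1,\dots,n-1$ (vacuously so in the first round). Any threshold of $k$ fits somewhere in this sorted list, so one of the candidate orderings has value $C$ by Lemma~\ref{lem:lp}(b). By Lemma~\ref{lem:lp}(a), no candidate has a smaller value, and the solution kept consists of thresholds. The constraints make them nondecreasing along the new ordering, which proves the claim.

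{\em Feasibility and optimality.} By the chain rule, $\pi^*$ and the controller generate the same distribution over plays. For a reachable pair $(h,s)$, the utility $u_A^{\pi^*}(h,s)$ is therefore the agent's expected remaining reward under the controller, given $(h,s)$. Conditioning further on the weight $\mu$ with which $s$ is entered, Lemma~\ref{lem:tangent} writes it as an average of slopes $V_s'(\mu)$. These are nonnegative because $V_s$ is nondecreasing. From an unreachable pair onward, all pairs are unreachable and $\pi^*$ follows the feasible policy $\pi_A$. Hence $\pi^*$ is feasible.

By Lemma~\ref{lem:tangent}, $u_P^{\pi^*}(\emptyset,1)$ is the value at $0$ of the tangent to $V_1$ at $\eta$. This equals $V_1(0)$, since $V_1$ is affine on $[0,\eta]$. By Lemma~\ref{lem:dual}(a), $\pi^*$ is optimal.

{\em Running time.} Algorithm~\ref{alg:main} solves $\binom n2$ linear programs. Each has $O(n^2)$ variables and $O(n^2m)$ constraints, and its coefficients are $0$, $1$ and input numbers, up to sign. So it takes time $\poly(n,m,L)$, and the thresholds have polynomially many bits.

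To set up the controller, evaluate \eqref{eq:Q} and \eqref{eq:max} on the $O(n)$ points of $\Theta\cup M$, for $s=n-1,\dots,1$. Each value has the form $b+c\eta$. We store it as the pair $(b,c)$ and compare pairs lexicographically, which is correct for all sufficiently small $\eta$. This is ordinary backward induction: if $D$ is a common denominator of the input numbers and the thresholds, then every $b$ and $c$ is an integer multiple of $D^{-n}$ of absolute value at most $n(1+\max\Theta)$. The computation yields the actions $a_s(\mu)$. It also yields the slopes in \eqref{eq:p}, and hence $p_s$, because $Q_s(\theta_s\pm\eta)=Q_s(\theta_s)\pm\eta\,Q_s'(\theta_s\pm\eta)$.

Finally, given $(h,s)$, one forward pass along $h$ computes, for each $\mu\in M$, the probability that the controller produces $h$ and enters $s$ with weight $\mu$. The pass needs fewer than $n$ steps, since longer histories are unreachable. If all these probabilities vanish, we use $\pi_A$. Otherwise we normalize them and apply lines~\ref{ln:raise} and~\ref{ln:play} to obtain $\pi^*(h,s)$.
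\end{proof}

\section{Future Research}

Insertion relies on the finite horizon, which ensures that adding an earlier state leaves the thresholds of later states unchanged. In a discounted MDP with cycles, the thresholds depend on one another. When both parties share a discount factor, the analogue of $\LP(\prec)$ is easy to write down. It would be interesting to use it to obtain an exact algorithm in that setting, where \citet{zcc22b} and \citet{gan26} give approximations.

\end{document}
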